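\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\BUF}{\ensuremath{\textnormal{BUF}_\infty}}
\newcommand{\opt}{\textnormal{\textsc{opt}}}
\newcommand{\Near}{\textnormal{\textsc{Near}}}
\newcommand{\Connect}{\textnormal{\textsc{Connect}}}
\newcommand{\Diam}{\textnormal{\textsc{Diam}}}

\title{Subquadratic Ultrametric Embedding\\ by Rescaling Single Linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best ultrametric fit problem asks for a dendrogram that represents $n$
given points with the least possible distortion. Bathie and Lagarde (2025)
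showed that, for Euclidean inputs and any $c>1$, a $c$-approximation can be
found in time $\Ot(n^{1+1/c})$. Their proof combines a general theorem on cut
weights, a graph traversal based on locality-sensitive hashing, and a
mergeable data structure for farthest neighbors.

We give a short proof that needs neither cut weights nor a farthest neighbor
data structure. The output is an approximate single-linkage dendrogram
multiplied by one number, and both the dendrogram and the number come from
ordinary near neighbor queries. The running time does not depend on the spread
of the input. With a faster near neighbor structure, the same proof gives time
$O(n^{1+1/c^2+\eta})$ for every fixed $\eta>0$.
\end{abstract}

\section{Introduction}

A hierarchical clustering describes a dataset at every resolution at once. It
is drawn as a dendrogram, and the height at which two points meet in the
dendrogram is a distance of a special kind, an \emph{ultrametric}. One way to
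judge the clustering is to ask by what factor, at worst, this distance
stretches the original one. Minimizing that factor is the \emph{best
ultrametric fit} problem, \BUF.

Farach, Kannan and Warnow~\cite{FKW95} solved \BUF{} exactly in quadratic
time. For high-dimensional Euclidean data, subquadratic algorithms with
constant approximation factors were given in~\cite{CKL20,CDL21}. Bathie and
Lagarde then reached every factor above~$1$.

\begin{theorem}[{\cite[Theorem 1]{BL25}}]\label{thm:main}
Fix $\gamma\ge1$ and $\alpha>1$. On $n$ points of Euclidean space, \BUF{} can
be approximated within a factor $\gamma\alpha$ in time and space
$\Ot(n^{1+1/\gamma^2}+n^{1+1/\alpha^2})$.
\end{theorem}

Their proof builds an approximate minimum spanning tree by locality-sensitive
hashing. It then estimates a \emph{cut weight} for each tree edge, for which
it modifies the farthest neighbor structure of Pagh et al.~\cite{PSSS17} to
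support merges. Finally, it appeals to a theorem of~\cite{CKL20}, itself based
on~\cite{FKW95}, about the Cartesian tree of these weights.

\subsection{Our contribution}

We prove Theorem~\ref{thm:main} with only the first of these tools, the
hashing scheme of Andoni and Indyk~\cite{AI06}, which we use only to answer
static near neighbor queries. Two observations replace the rest.

\begin{itemize}
\item \textbf{One number replaces the cut weights.} An approximate
single-linkage ultrametric is nearly optimal once it is multiplied by the
right number. That number is the largest ratio of the diameter of a cluster to
its height.
\item \textbf{Far pairs are near pairs after a reflection.} By the
parallelogram law, the same queries estimate these diameters. Queries with
approximation factor $\kappa$ give diameters within about
$\sqrt{2-1/\kappa^2}$, which is less than $\kappa$.
\end{itemize}

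Multiplying the two factors gives the following statement, in which an
\emph{admissible} exponent is one achievable for near neighbor search
(Definition~\ref{def:ann}).

\begin{theorem}\label{thm:reduction}
Fix $\kappa>1$, an exponent $\rho$ admissible for $\kappa$, and
$c>\sqrt{2\kappa^2-1}$. Then \BUF{} can be approximated within a factor $c$ in
time and space $\Ot(n^{1+\rho})$.
\end{theorem}

This gives Theorem~\ref{thm:main} exactly as stated. The bound proved
in~\cite{BL25} for the spanning tree has an extra factor $\log\delta$, where
the \emph{spread} $\delta$ is the ratio of the largest distance to the
smallest. It also leaves out the $o(1)$ in the exponent of~\cite{AI06}. Here
there is no dependence on $\delta$, and the gap between $\sqrt{2\kappa^2-1}$
and $\kappa^2$ pays for the $o(1)$. As a by-product, the exponent $1/c$ can be
lowered to any number above $1/c^2$ (Corollary~\ref{cor:faster}). Our results
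are theoretical, and we report no experiments.

\subsection{Related work}

The closest work is~\cite{BL25}, and we keep the plan it inherits
from~\cite{FKW95,CKL20}: first find the hierarchy, then its heights. That
exact single linkage is optimal up to scaling is classical; see~\cite{FKW95},
and~\cite{CF00} for the additive analogue.

Our subroutines also have precedents, although we prove each in full.
Har-Peled, Indyk and Motwani~\cite{HIM12} approximate spanning trees scale by
scale, and use a coarse hierarchy to avoid the spread.
Lemma~\ref{lem:scales} is a version of that idea. Lemma~\ref{lem:connect} is
the variant of Bor\r{u}vka's algorithm that Alman, Chan and
Williams~\cite{ACW16} use for spanning trees.

Reflection through the center of an enclosing ball was used by Goel, Indyk and
Varadarajan~\cite{GIV01} to reduce farthest to nearest neighbors. We replace
their radial shells by two extra coordinates, similar to those used for inner
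product search~\cite{NS15}. We find the center by the iteration of B\u{a}doiu
and Clarkson~\cite{BC03}. Enclosing balls were applied to \BUF{}
in~\cite{CDL21}. We claim no new bound for the diameter problem itself:
Hajiaghayi and Monemizadeh~\cite{HM26} obtain any factor
$\alpha\in(1,\sqrt2)$ in time about $n^{2/\alpha^2-1}$ per point, even
dynamically.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the setting and states the near neighbor bounds.
Section~\ref{sec:high} gives the algorithm and derives the theorems from three
lemmas. These are proved in Sections~\ref{sec:graph} and~\ref{sec:diam}.

\section{Preliminaries}\label{sec:prelim}

The input is a set $X$ of $n\ge2$ points of $\mathbb{R}^d$, and $\norm{\cdot}$
is the Euclidean norm. An edge $xy$ always has length $\norm{x-y}$. Operations
on real numbers, including Gaussian sampling, have unit cost. As
in~\cite{BL25}, algorithms are randomized; ours succeed with probability
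$1-O(1/n)$. Hidden constants may depend on the fixed parameters, and $\Ot$
also hides powers of $\log n$. Space is at most time, so we only bound time.

\paragraph{Best ultrametric fit.}
A metric $\Delta$ on $X$ is an \emph{ultrametric} if
$\Delta(x,z)\le\max(\Delta(x,y),\Delta(y,z))$ for all $x,y,z$. Let $\opt\ge1$
be the least number for which some ultrametric $\Delta^*$ satisfies
$\norm{x-y}\le\Delta^*(x,y)\le\opt\cdot\norm{x-y}$ on $X$. A
\emph{$c$-approximation} of \BUF{} is an ultrametric $\Delta$, given as a
dendrogram, such that
\[
  \norm{x-y}\le\Delta(x,y)\le c\cdot\opt\cdot\norm{x-y}
  \qquad\text{for all }x,y\in X.
\]

\paragraph{Single linkage.}
For a connected graph $G$ on $X$, let $U_G(x,y)$ be the least $t\ge0$ such
that the edges of $G$ of length at most $t$ connect $x$ to $y$. This is an
ultrametric. Kruskal's algorithm, which merges components along the edges in
order of length, builds its dendrogram in time $\Ot(|E(G)|)$.

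\paragraph{Working in Euclidean spaces.}
For fixed $\eps>0$, the Johnson--Lindenstrauss lemma~\cite{JL84} maps $X$ to
dimension $O(\log n)$ in time $\Ot(nd)$ so that, with probability $1-O(1/n)$,
each distance is multiplied by a factor in $[1,1+\eps]$. A $c$-approximation
for the image is a $(1+\eps)^2c$-approximation for $X$, and the strict
inequality in Theorem~\ref{thm:reduction} absorbs this loss.
Following~\cite{BL25}, we therefore assume $d=O(\log n)$ and omit the additive
cost $\Ot(nd)$ of reading and projecting the input.

\paragraph{Near neighbor search.}
We need only the static, fixed-radius problem.

\begin{definition}\label{def:ann}
An exponent $\rho>0$ is \emph{admissible} for $\kappa>1$ if, given a set $B$
of $m$ points in $\mathbb{R}^d$ and $r>0$, one can build in time
$O(dm^{1+\rho})$ a randomized structure with query time $O(dm^\rho)$ and the
following guarantee. For each fixed point $a$ within distance $r$ of $B$, with
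probability at least $2/3$ the query $a$ returns some $b\in B$ with
$\norm{a-b}\le\kappa r$.
\end{definition}

\begin{theorem}[Andoni and Indyk~\cite{AI06}]\label{thm:ann}
Every $\rho>1/\kappa^2$ is admissible for $\kappa$.
\end{theorem}

Fix $\kappa$ and an admissible $\rho$. For sets $A,B$ of at most $n$ points,
the procedure $\Near(A,B,r)$ builds $O(\log n)$ fresh independent structures
on $B$ and queries them with every $a\in A$. For each $a$, it returns one edge
$ab$ of length at most $\kappa r$ if it has found any. It takes time
$\Ot((|A|+|B|)n^\rho)$, and it misses a given $a$ within distance $r$ of $B$
with probability at most $n^{-3}$. Over our whole algorithm the sets $A$ have
total size $\Ot(n)$. By a union bound, we may thus assume that in every call,
\emph{each $a\in A$ within distance $r$ of $B$ receives an edge}.

\section{High-level algorithm}\label{sec:high}

The following lower bound is all that we need to know about the optimum.

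\begin{lemma}\label{lem:chain}
For every connected graph $G$ on $X$ and all $x,y\in X$, we have
$\norm{x-y}\le\opt\cdot U_G(x,y)$.
\end{lemma}
\begin{proof}
Join $x$ to $y$ by edges of length at most $U_G(x,y)$. On each of them,
$\Delta^*$ is at most $\opt\cdot U_G(x,y)$. By the ultrametric inequality, so
is $\Delta^*(x,y)\ge\norm{x-y}$.
\end{proof}

Suppose that $U_G(x,y)\le\kappa\norm{x-y}$ for all pairs, and let
$\lambda=\max_{x\ne y}\norm{x-y}/U_G(x,y)$. Then $\lambda\le\opt$, so
$\lambda U_G$ is a $\kappa$-approximation. It is therefore enough to build
such a graph and to estimate $\lambda$. The next two lemmas do this at one
distance scale. Fix a small constant $\eps\in(0,1/2]$ and put
\[
  \beta=\sqrt{2-1/\kappa^2+3\eps}.
\]

\begin{lemma}\label{lem:connect}
Given $Y\subseteq X$ and $r>0$, one can compute in time $\Ot(|Y|n^\rho)$ a set
$\Connect(Y,r)$ of $\Ot(|Y|)$ edges on $Y$, each of length at most $\kappa r$,
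that connects any two points of $Y$ at distance at most $r$.
\end{lemma}

\begin{lemma}\label{lem:diam}
Given a nonempty $Y\subseteq X$ of diameter $D$, one can compute in time
$\Ot(|Y|n^\rho)$ a number $\Diam(Y)\in[D,\beta D]$.
\end{lemma}

A \emph{scale} is an integer power of $1+\eps$. Processing all of $X$ at every
relevant scale would cost a factor $\log\delta$. The only purpose of the third
lemma is to avoid this.

\begin{lemma}\label{lem:scales}
In time $\Ot(n)$ one can compute a path $\Pi$ through all of $X$ and sets
$X_r\subseteq X$, indexed by the scales, with $\sum_r|X_r|=O(n\log n)$. With
probability $1-O(1/n)$, the following holds for all scales $r$ and all
$x,y\in X$ with $\eps r\le\norm{x-y}\le nr$: there are $x',y'\in X_r$ joined
to $x,y$, respectively, by subpaths of $\Pi$ of length at most $\eps r$ each.
\end{lemma}

Only the nonempty sets $X_r$ are stored and processed.

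\begin{algorithm}[ht]
\caption{Approximation of the best ultrametric fit}\label{alg:main}
\KwIn{a set $X\subseteq\mathbb{R}^d$}
compute $\Pi$ and the sets $X_r$\;
$G\gets\Pi\cup\bigcup_r\Connect(X_r,(1+2\eps)r)$\;
split each $X_r$ into the classes of the relation $U_G(x,y)\le r$\;
$\lambda\gets$ maximum of $\Diam(Y)/r$ over all $r$ and all classes $Y$ of $X_r$\;
\Return{$\Delta=(1+\eps)(\lambda+2\eps)\cdot U_G$}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We analyze Algorithm~\ref{alg:main}. The graph $G$ is connected and has
$\Ot(n)$ edges. One run of Kruskal's algorithm gives $U_G$, and also the
classes: once all edges of length at most $r$ have been processed, group the
points of $X_r$ by component. The sets passed to \Connect{} and \Diam{} have
total size $O(n\log n)$, so the running time is $\Ot(n^{1+\rho})$. Now fix
distinct $x,y\in X$.

\emph{Lower bound on $\Delta$.} Take the scale $r$ with
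$U_G(x,y)\le r<(1+\eps)U_G(x,y)$. Then $\Delta(x,y)\ge(\lambda+2\eps)r$, so we
may assume $\norm{x-y}\ge\eps r$. The triangle inequality gives
$\norm{x-y}\le nr$, so Lemma~\ref{lem:scales} provides $x',y'\in X_r$. Since
$\Pi\subseteq G$, we have $U_G(x',y')\le r$. Hence $x'$ and $y'$ lie in one
class $Y$, and
\[
  \norm{x-y}\le\Diam(Y)+2\eps r\le(\lambda+2\eps)r\le\Delta(x,y).
\]

\emph{Upper bound on $\Delta$.} This time take the scale $r$ with
$\norm{x-y}\le r<(1+\eps)\norm{x-y}$. As $\eps(1+\eps)\le1$,
Lemma~\ref{lem:scales} again provides $x',y'\in X_r$, and
$\norm{x'-y'}\le(1+2\eps)r$. Go from $x$ to $x'$ along $\Pi$, then to $y'$ by
the edges of Lemma~\ref{lem:connect}, then to $y$ along $\Pi$. This shows that
$U_G(x,y)\le\kappa(1+2\eps)r$. By Lemma~\ref{lem:chain}, a class at any scale
$t$ has diameter at most $\opt\cdot t$, so $\lambda\le\beta\cdot\opt$. Using
$\opt\ge1$, we get
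\[
  \Delta(x,y)\le(1+\eps)^2(1+2\eps)(\beta+2\eps)\,\kappa\cdot\opt\cdot\norm{x-y}.
\]
As $\eps\to0$, the factor in front of $\opt$ tends to $\sqrt{2\kappa^2-1}$. It
is therefore at most $c$ for a small enough constant $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=\gamma\alpha$. Since $c>1$, we can choose $\kappa>1$ with
$c<\kappa^2<(c^2+1)/2$. By the first inequality and Theorem~\ref{thm:ann},
$\rho=1/c$ is admissible. By the second, $c>\sqrt{2\kappa^2-1}$. So
Theorem~\ref{thm:reduction} gives a $c$-approximation in time and space
$\Ot(n^{1+1/c})$, and $1/c\le\max(1/\gamma^2,1/\alpha^2)$.
\end{proof}

\begin{corollary}\label{cor:faster}
For fixed $c>1$ and $\eta>0$, \BUF{} can be approximated within a factor $c$
in time and space $O(n^{1+1/c^2+\eta})$.
\end{corollary}
\begin{proof}
By Andoni and Razenshteyn~\cite[Theorem 1.1]{AR15}, every
$\rho>1/(2\kappa^2-1)$ is admissible for $\kappa$. Apply
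Theorem~\ref{thm:reduction} with $\rho=1/c^2+\eta/2$ and with $2\kappa^2-1$
slightly below $c^2$.
\end{proof}

\section{Algorithm for the sparse graph}\label{sec:graph}

\subsection{Proof of Lemma~\ref{lem:connect}}

Start with no edges and with every point of $Y$ \emph{active}. Repeat the
following round while active points remain. Give the active connected
components distinct labels of $\lceil\log_2n\rceil$ bits. For each bit
position, split the active points into $A$ and $B$ according to that bit of
their label, and add the edges of $\Near(A,B,r)$ and $\Near(B,A,r)$. At the
end of the round, deactivate every component that no new edge touches.

A component that stays active has merged with another one. So each round at
least halves the number of active components, and there are $O(\log n)$
rounds. This makes $O(\log^2n)$ calls to \Near{}, which gives the bounds on
the time, the number of edges and their length.

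Let $\norm{x-y}\le r$. If $x$ and $y$ begin a round active and in different
components, then their labels differ in some bit, so both receive an edge and
stay active. They are active at the start and inactive at the end, so they
must become connected. \qed

\subsection{Proof of Lemma~\ref{lem:scales}}

Draw a standard Gaussian vector $g$, and let $\Pi$ visit the points in
increasing order of $\langle g,x\rangle$. Let $X_r$ consist of the endpoints
of the edges of $\Pi$ whose length lies in $[\eps r/n,\,n^5r]$. Each edge
contributes to $O(\log n)$ scales, which gives the bounds on size and time.

A standard normal variable $Z$ satisfies $\mathbb{P}[|Z|<n^{-3}]\le n^{-3}$
and $\mathbb{P}[|Z|>n]\le\mathbb{E}[Z^4]/n^4=3/n^4$. So with probability
$1-O(1/n)$, all $x,y\in X$ satisfy
\[
  n^{-3}\norm{x-y}\le|\langle g,x-y\rangle|\le n\norm{x-y}.
\]
Assume this, let $\eps r\le\norm{x-y}\le nr$, and consider the subpath of
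$\Pi$ from $x$ to $y$. Each of its edges $uv$ has
\[
  \norm{u-v}\le n^3|\langle g,u-v\rangle|\le n^3|\langle g,x-y\rangle|\le n^5r.
\]
It has fewer than $n$ edges, so at least one has length $\eps r/n$ or more.
Let $x'$ be the start of the first such edge and $y'$ the end of the last.
Both lie in $X_r$. They are joined to $x$ and $y$, respectively, by fewer than
$n$ edges, each shorter than $\eps r/n$. \qed

\section{Diameters via near neighbors}\label{sec:diam}

It remains to prove Lemma~\ref{lem:diam}. We first find a center to reflect
through, by an algorithmic form of Jung's theorem.

\subsection{An enclosing ball}

\begin{lemma}\label{lem:ball}
Given a nonempty $Y\subseteq X$ of diameter $D$, one can find in time
$O(d|Y|)$ a ball containing $Y$ whose radius $R$ satisfies
$2R^2\le(1+\eps)D^2$.
\end{lemma}
\begin{proof}
Pick any $y_1\in Y$. For $k=1,2,\dots$, let $\mu_k$ be the mean of
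$y_1,\dots,y_k$, and scan $Y$ for a point $y_{k+1}$ farthest from $\mu_k$. The
ball around $\mu_k$ of radius $R_k=\norm{y_{k+1}-\mu_k}$ contains $Y$. The
usual variance identities for $V_k=\sum_{i\le k}\norm{y_i-\mu_k}^2$ read
\[
  V_{k+1}=V_k+\frac{k}{k+1}R_k^2,
  \qquad
  V_k=\frac1k\sum_{i<j\le k}\norm{y_i-y_j}^2 .
\]
Hence $\sum_{k=1}^K\frac{k}{k+1}R_k^2=V_{K+1}\le KD^2/2$. Choose a constant
$K=K(\eps)$ with $\sum_{k=1}^K\frac{k}{k+1}\ge K/(1+\eps)$, and return the
smallest of the first $K$ balls.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:diam}}

If $|Y|=1$, return $0$. Otherwise move the origin to the center of the ball of
Lemma~\ref{lem:ball}. For $y\in Y$, put $h(y)=\sqrt{2R^2-2\norm{y}^2}$ and
define two points of $\mathbb{R}^{d+2}$,
\[
  \varphi(y)=(y,\,h(y),\,0),\qquad \psi(y)=(-y,\,0,\,h(y)).
\]
By the parallelogram law,
\[
  \norm{\varphi(x)-\psi(y)}^2
  =\norm{x+y}^2+4R^2-2\norm{x}^2-2\norm{y}^2
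  =4R^2-\norm{x-y}^2 .
\]
So the least squared distance between $\varphi(Y)$ and $\psi(Y)$ is
$4R^2-D^2$.

Call $\Near(\varphi(Y),\psi(Y),\sqrt s)$ for $s=j\eps R^2$, where
$j=1,\dots,\lceil4/\eps\rceil$. This takes time $\Ot(|Y|n^\rho)$, and the last
call returns an edge. Let $s$ be the least value for which an edge is
returned. That edge has squared length at most $\kappa^2s$, while $s-\eps R^2$
is either zero or a value for which no edge was returned. Therefore
\[
  s-\eps R^2\le 4R^2-D^2\le\kappa^2s .
\]
Return $\Diam(Y)=\sqrt{4R^2-s+\eps R^2}$. The left inequality says that
$\Diam(Y)\ge D$. The right one, together with $4R^2\le(2+2\eps)D^2$ and
$R\le D$, gives
\[
  \Diam(Y)^2
  \le\Bigl(1-\frac1{\kappa^2}\Bigr)4R^2+\frac{D^2}{\kappa^2}+\eps R^2
  \le\Bigl(2-\frac1{\kappa^2}+3\eps\Bigr)D^2 .
\]
Thus $\Diam(Y)\le\beta D$. \qed

\begin{thebibliography}{99}

\bibitem{ACW16}
J.~Alman, T.~M. Chan, and R.~Williams.
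Polynomial representations of threshold functions and algorithmic
applications. In \emph{FOCS}, 2016.

\bibitem{AI06}
A.~Andoni and P.~Indyk.
Near-optimal hashing algorithms for approximate nearest neighbor in high
dimensions. In \emph{FOCS}, pages 459--468, 2006.

\bibitem{AR15}
A.~Andoni and I.~Razenshteyn.
Optimal data-dependent hashing for approximate near neighbors.
In \emph{STOC}, 2015. arXiv:1501.01062.

\bibitem{BC03}
M.~B\u{a}doiu and K.~L. Clarkson.
Smaller core-sets for balls. In \emph{SODA}, 2003.

\bibitem{BL25}
G.~Bathie and G.~Lagarde.
A $(1+\epsilon)$-approximation for ultrametric embedding in subquadratic time.
arXiv:2503.13409, 2025.

\bibitem{CF00}
V.~Chepoi and B.~Fichet.
$\ell_\infty$-approximation via subdominants.
\emph{Journal of Mathematical Psychology}, 44:600--616, 2000.

\bibitem{CDL21}
V.~Cohen-Addad, R.~de~Joannis de~Verclos, and G.~Lagarde.
Improving ultrametrics embeddings through coresets.
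In \emph{ICML}, pages 2060--2068, 2021.

\bibitem{CKL20}
V.~Cohen-Addad, Karthik C.~S., and G.~Lagarde.
On efficient low distortion ultrametric embedding.
In \emph{ICML}, 2020. arXiv:2008.06700.

\bibitem{FKW95}
M.~Farach, S.~Kannan, and T.~Warnow.
A robust model for finding optimal evolutionary trees.
\emph{Algorithmica}, 13:155--179, 1995.

\bibitem{GIV01}
A.~Goel, P.~Indyk, and K.~Varadarajan.
Reductions among high dimensional proximity problems.
In \emph{SODA}, pages 769--778, 2001.

\bibitem{HM26}
M.~Hajiaghayi and M.~Monemizadeh.
Finding the farthest in high dimensions: Dynamic diameter and
farthest-neighbor search. arXiv:2611.17050, 2026.

\bibitem{HIM12}
S.~Har-Peled, P.~Indyk, and R.~Motwani.
Approximate nearest neighbor: Towards removing the curse of dimensionality.
\emph{Theory of Computing}, 8:321--350, 2012.

\bibitem{JL84}
W.~B. Johnson and J.~Lindenstrauss.
Extensions of Lipschitz mappings into a Hilbert space.
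\emph{Contemporary Mathematics}, 26:189--206, 1984.

\bibitem{NS15}
B.~Neyshabur and N.~Srebro.
On symmetric and asymmetric LSHs for inner product search.
In \emph{ICML}, 2015.

\bibitem{PSSS17}
R.~Pagh, F.~Silvestri, J.~Sivertsen, and M.~Skala.
Approximate furthest neighbor with application to annulus query.
\emph{Information Systems}, 64:152--162, 2017.

\end{thebibliography}

\end{document}
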